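\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sD}{\mathscr D}
\newcommand{\sT}{\mathscr T}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
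\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\title{On the Self-Propulsion of a Freely Moving Deformable Body\\ in a Viscous Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A body $\mathscr B$ changes its shape in a prescribed time-periodic way and is free to translate and rotate in a Navier--Stokes liquid that occupies the rest of the space. We prove that the coupled problem has a time-periodic weak solution under a condition that involves only ten moments of $\mathscr B$ and not the amplitude of the deformation. The condition holds for every stroke of an incompressible body with the density of the liquid and, if rotation is prevented, for every volume-preserving stroke. When the amplitude $\delta$ is small we show, for any shape and mass distribution, that the weak solution is unique and regular and has finite kinetic energy. We then find the translation $T\delta^2\xi_2$ and the rotation $T\delta^2\omega_2$ of $\mathscr B$ over a period $T$, with error $O(\delta^3)$. If $\omega_2\ne0$, the body self-propels at the order of $\delta^2$ if and only if $\xi_2\cdot\omega_2\neq0$. We exhibit a stroke that propels a ball when rotation is prevented, but confines it to a bounded region when rotation is allowed.

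\smallskip\noindent{\bf AMS codes.} 76D05, 35A01, 35A02, 35B10, 76Z10.
\end{abstract}

\section{Introduction}
A swimmer controls its shape, while its position and orientation are decided by the interaction with the surrounding liquid. This paper concerns the following question.
\begin{quote}\em
Does a periodic stroke determine a periodic motion of a free body in a viscous liquid, and where does this motion take the body?
\end{quote}

For strokes of small amplitude, Felderhof and Jones \cite{FJ} obtained the swimming velocity by a formal expansion. The rigorous theory started with rigid bodies driven by a boundary velocity, which Galdi studied in the steady \cite{G99} and time-periodic \cite{G20} regimes for small data. In the steady case, Ne\v casov\'a, Roy and Silvestre \cite{NRS} have recently shown that existence requires only the boundary flux to be small. Uniqueness is harder. As Hishida observes \cite[\S2.4]{Hi}, for small steady motions it was known for a ball but not for a body of general shape. For periodic flow around an oscillating boundary whose motion is entirely prescribed we refer to \cite{ES,FT}.

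The work closest to ours is that of Galdi, Muha and Rado\v sevi\'c \cite{GMR}. They consider a deformable body $\mathscr B$ whose rotation is suppressed by an external torque, and a $T$-periodic stroke of small amplitude $\delta$. They construct a $T$-periodic solution and prove that the mean velocity is $\delta^2\gamma_1+o(\delta^2)$, with $\gamma_1$ explicit, for all solutions in a class defined by regularity and by an $O(\delta^2)$ bound on the distance from a linear flow. Rotating bodies are left there to future work. Uniqueness for the nonlinear problem and strokes of finite amplitude are not treated.

We consider both the \emph{free} problem and the \emph{translatory} problem of \cite{GMR}, and prove the following.
\begin{itemize}
\item[1.] \emph{Existence at any amplitude} (Theorem \ref{th:ex}). A $T$-periodic weak solution exists if the moments of order at most two of the excess density of $\mathscr B$ vary slowly compared with the viscosity. This is no restriction at all for a free body with the density of the liquid, or for a translating body of constant volume.
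\item[2.] \emph{Uniqueness and regularity} (Theorem \ref{th:un}). For small $\delta$, any shape and any density, there is exactly one weak solution. It is regular and has finite kinetic energy. No smallness is assumed of the competing solutions.
\item[3.] \emph{The law of motion} (Theorem \ref{th:main}). In one period, $\mathscr B$ translates by $T\delta^2\xi_2+O(\delta^3)$ and rotates by $T\delta^2\omega_2+O(\delta^3)$, with $(\xi_2,\omega_2)$ given by \eqref{z2}. Its long-time velocity is $\bar\gamma=\delta^2\xi_2+O(\delta^3)$ in the translatory problem. In the free problem with $\omega_2\ne0$ it is
\[
\bar\gamma=\delta^2\,\frac{\xi_2\cdot\omega_2}{|\omega_2|^2}\,\omega_2+O(\delta^3).
\]
\end{itemize}
Rotation thus changes the criterion for self-propulsion, and Section \ref{sec:app} shows that the change is real.

There are three main difficulties. First, the boundary velocity is partly unknown, so the Leray--Hopf extension does not make the whole convective term small. As in the steady analysis of \cite{NRS}, we apply Hardy's inequality to the velocity relative to the body. For a deforming body a remainder survives. We compute it exactly and find that it depends only on the moments mentioned above.

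Second, the wake of a free body may follow a helix of any radius and pitch, and no direction is known in advance. We use conservation of momentum to write the action of $\mathscr B$ on the liquid in divergence form. That this improves the decay is classical for steady motions \cite{G02,HST}. We then prove a weighted estimate which is uniform over all screw motions (Lemma \ref{le:screw}).

Third, the difference of two solutions is driven by a term $(\vartheta\times y)\cdot\nabla v$, where $\vartheta$ is the difference of the angular velocities. This term decays too slowly for the energy method. We remove it with a whole-space corrector of which only the gradient is controlled, in $L^5$. By Galilean invariance, that is enough.

We take all data of class $C^\infty$, whereas \cite{GMR} needs finitely many derivatives. Two questions remain open. We do not know whether the condition on the moments can be dropped; its zeroth-order part is a time-periodic analogue of the flux restriction in Leray's problem. Also, if $\omega_2=0$, the axis of rotation of a free body is selected by higher-order terms, which we do not compute.

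The paper is organized as follows. Sections \ref{sec:form} and \ref{sec:not} contain the equations and the notion of weak solution, and Section \ref{sec:ex} the existence theorem. A linear problem is solved in Section \ref{sec:lin} and is used in Sections \ref{sec:reg} and \ref{sec:un} to prove regularity and uniqueness. The law of motion is derived in Section \ref{sec:prop} and applied to a ball in Section \ref{sec:app}. The estimate for screw motions is proved in the Appendix.

\section{Formulation of the Problem}\label{sec:form}
Let $\Omega_0\subset\R^3$ be a bounded domain with smooth connected boundary $S_0$ and exterior $\cE_0$, and let $\varrho_0\in C^\infty(\overline{\Omega_0})$ be a positive density. The liquid has density $1$ and viscosity $\nu>0$. Set $\Sp=\R/T\mathbb Z$. A \emph{stroke} is a smooth map $\chi:\overline{\Omega_0}\times\Sp\to\R^3$ such that each $\chi(\cdot,t)$ is an orientation-preserving embedding. It describes $\mathscr B$ in an accompanying frame. The configuration, the velocity of deformation and the density are given by
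\[
\Omega(t)=\chi(\Omega_0,t),\qquad w(\chi,t)=\partial_t\chi,\qquad \varrho(\chi,t)\det\nabla\chi=\varrho_0 .
\]
We write $S(t)=\partial\Omega(t)$ and $\cE(t)=\R^3\setminus\overline{\Omega(t)}$, and denote by $n$ the unit normal pointing out of $\cE(t)$. Placing the origin at an interior material point, if necessary, we assume that
\[
\overline{B_{r_0}}\subset\Omega(t),\qquad \overline{\Omega(t)}\subset B:=B_{R_0}\qquad\text{for all }t,
\]
where the balls are centered at the origin.

The position of the accompanying frame in an inertial one is an unknown rigid motion $g(t)y=\eta(t)+Q(t)y$, with $g(0)={\rm id}$. It is determined by the rigid field $z=\xi(t)+\omega(t)\times y$ through
\begin{equation}\label{g}
\dot\eta=Q\xi,\qquad \dot Qy=Q(\omega\times y).
\end{equation}
We require $z(t)\in\cR$. Here $\cR$ is the space of all rigid fields in the \emph{free} problem, and the space of constant fields in the \emph{translatory} problem. Put $|z|=|\xi|+|\omega|$ when $z$ is regarded as an element of $\cR$, and
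\[
[z,u]:=\omega\times u-z\cdot\nabla u,\qquad D_zu:=\partial_tu+[z,u].
\]
If $g_*$ denotes the push-forward of vector or tensor fields, then $g_*D_zu=\partial_t(g_*u)$. Note that $[\cR,\cR]\subset\cR$. With $\T(v,p)=2\nu\D(v)-p\,\mathbb I$, where $\D(v)$ is the symmetric gradient, the equations of motion are
\begin{equation}\label{NS}
\begin{gathered}
D_zv+v\cdot\nabla v=\Div\T(v,p),\quad\Div v=0\quad\text{in }\cE(t),\\
v=z+w\ \text{ in }\overline{\Omega(t)},\qquad v\to0\ \text{ as }|y|\to\infty,\\
\frac{d}{dt}\int_{\Omega(t)}\varrho\,v\cdot\zeta-\int_{\Omega(t)}\varrho\,v\cdot[z,\zeta]=-\int_{S(t)}\zeta\cdot\T(v,p)n\qquad\text{for all }\zeta\in\cR .
\end{gathered}
\end{equation}
The last line is the balance of linear momentum of $\mathscr B$ and, in the free case, of its angular momentum. Up to the choice of origin, the translatory problem is the one of \cite{GMR}.

We seek $T$-periodic solutions. For these, $g(t+T)=g(T)g(t)$, so that $\eta(kT)=\sum_{j<k}Q(T)^j\eta(T)$. Hence $\eta(t)-t\bar\gamma$ is bounded, where
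\begin{equation}\label{gamma}
\bar\gamma:=T^{-1}\,\Pi\,\eta(T),\qquad \Pi=\text{orthogonal projection onto }\ker(Q(T)-\mathbb I).
\end{equation}
Thus $\mathscr B$ \emph{self-propels} if $\bar\gamma\ne0$, and stays in a bounded region if $\bar\gamma=0$.

A \emph{stroke of small amplitude} is a family of strokes, smooth in $(x,t,\delta)$ for $\delta$ near $0$, with
\begin{equation}\label{small}
\chi(x,t)=x+\delta\,s(x,t)+O(\delta^2).
\end{equation}
We take $\delta>0$. The data $\Omega_0,\varrho_0,\nu,T$ are then fixed, and $0\in\Omega_0$.

\section{Notation, Function Spaces and Weak Solutions}\label{sec:not}
We write $\|\cdot\|_q$ and $\|\cdot\|_{p,q}$ for the norms of $L^q=L^q(\R^3)$ and $L^p(L^q)=L^p(\Sp;L^q)$. The $L^2$ products on $\R^3$ and on $\R^3\times\Sp$ are $(\cdot,\cdot)$ and $\ip{\cdot,\cdot}$. A bar denotes the time average, $\ip y=1+|y|$, $\PP$ is the Helmholtz projection on $\R^3$, and $\dot H^{-1}\supset L^{6/5}$ is the dual of $\{u\in L^6:\nabla u\in L^2\}$. Let
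\begin{align*}
\cD(t)&:=\{u\in L^6:\ \nabla u\in L^2,\ \Div u=0,\ u=\hat u\text{ in }\Omega(t)\text{ for some }\hat u\in\cR\},\\
\sD&:=\{u\in L^2(L^6):\ u(t)\in\cD(t)\text{ for a.a. }t,\ \|\nabla u\|_{2,2}<\infty\},\\
\sT&:=\{\varphi\in\sD\cap L^\infty(H^1):\ \partial_t\varphi\in L^2(L^2),\ \varphi\text{ has bounded support}\}.
\end{align*}
By Sobolev's inequality, $|\hat u|+\|u\|_6\le C(r_0)\|\nabla u\|_2$ on $\cD(t)$. For a linear functional $\ell$ on $\sT$, we let $\|\ell\|_*$ be the least constant with $|\ell(\varphi)|\le\|\ell\|_*\|\nabla\varphi\|_{2,2}$.

Let $\cC(t)$ consist of the solenoidal fields in $C_0^\infty(\R^3)$ that agree with an element of $\cR$ near $\overline{\Omega(t)}$. As is well known, $\cC(t)$ is dense in $\cD(t)$, and in $\cD(t)\cap L^2$ for the $H^1$ norm; see \cite{G02}. An element of $\cC(t_0)$ belongs to $\cC(t)$ for all $t$ in a rational interval around $t_0$. By separability and time cut-offs we can therefore fix smooth fields $\psi_1,\psi_2,\ldots\in\sT$ with the following property: for every $t$, each element of $\cC(t)$ is a $C^1$ limit of multiples of the $\psi_i(t)$ supported in a fixed ball. An element of $\sD$ orthogonal to all products $\tau(t)\psi_i$, $\tau\in C^\infty(\Sp)$, vanishes. Hence $\sT$ is dense in $\sD$.

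\subsection{Cut-off and Extension Operators}
Fix a radial $\theta\in C_0^\infty(2B)$ equal to $1$ near $\overline B$. For $u$ solenoidal in $2B$, let $\mathsf Cu$ be $\theta u$ minus the Bogovskii solution of $\Div f=\nabla\theta\cdot u$ in $2B\setminus\overline B$; see \cite[Section III.3]{Gb}. Then $\mathsf Cu$ is solenoidal, is supported in $2B$ and equals $u$ in $B$. The operator $\mathsf C$ is bounded in $L^q$ and $W^{1,q}$, $1<q<\infty$, and preserves smoothness. For $u$ solenoidal in $\R^3$ and $R\ge1$ we also use
\[
\mathsf T_Ru:=\curl\big(\theta(\cdot/R)\,\curl(-\Delta)^{-1}u\big).
\]
This field equals $u$ in $RB$ and vanishes outside $2RB$. The operators $\mathsf T_R$ commute with rotations about the origin, hence with $D_{\omega\times y}$. The potential $\curl(-\Delta)^{-1}u$ lies in $L^2$ if $u\in\dot H^{-1}$, and in $L^6$ if $u\in L^2$. It follows that, on solenoidal fields, the $\mathsf T_R$ are uniformly bounded and converge strongly to the identity in each of $\dot H^{-1}$, $L^2$ and $H^1$.

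Fix a radial $\beta\in C_0^\infty(B_{r_0})$ with integral $1$, and let $\phi$ be the decaying solution of $\Delta\phi=\beta$.

\begin{lemma}\label{le:ext}
Let $f$ be a smooth $T$-periodic field on $S(t)$ and let $\Phi(t)=-\int_{S(t)}f\cdot n$. There is $A\in C_0^\infty(B\times\Sp)$ such that $\mathsf Ef:=\Phi\nabla\phi+\curl A$ equals $f$ on $S(t)$. If $\chi$ and $f$ depend smoothly on $\delta$, so does $A$, for $\delta$ near $0$.
\end{lemma}
\begin{proof}
Let $f_0=f-\Phi\nabla\phi$. The $2$-form $f_0\cdot n\,dS$ has integral zero. Pull it back to $S_0$, apply a fixed right inverse of the exterior derivative, push the resulting $1$-form forward and extend it. This gives $A_1$ such that $f_1=f_0-\curl A_1$ is tangential on $S(t)$. Extend $f_1\times n$ smoothly, and add to $A_1$ its product with the signed distance from $S(t)$ whose gradient is $n$. The added field has curl $n\times(f_1\times n)=f_1$ on $S(t)$. Finally, cut off away from $S(t)$.
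\end{proof}

Put $\sigma:=\big(\frac d{dt}|\Omega(t)|\big)\nabla\phi$. Since $\phi$ is radial,
\begin{equation}\label{sig}
[z,\sigma]=-\xi\cdot\nabla\sigma .
\end{equation}
A \emph{lifting} is a Lipschitz field $U$ on $\R^3\times\Sp$ that equals $w$ in $\Omega(t)$, is solenoidal in $\cE(t)$ and equals $\sigma$ outside $B$. The \emph{standard lifting} is the one equal to $\mathsf Ew$ in $\cE(t)$.

\subsection{Weak Formulation}
Let $\rho=\varrho$ in $\Omega(t)$ and $\rho=1$ in $\cE(t)$. For $z\in L^2(\Sp;\cR)$ and $\varphi\in\sT$ define
\[
\cA_z(v,\varphi):=\nu\ip{\nabla v,\nabla\varphi}-\ip{\rho v,D_z\varphi},\qquad
\cN_z(v;\varphi):=\cA_z(v,\varphi)-\ip{v\otimes v,\nabla\varphi}.
\]
Testing \eqref{NS} with $\varphi$ gives $\cN_z(v;\varphi)=0$. Since $\sigma$ is a gradient, $\ip{\sigma,D_z\varphi}=\ip{\nabla\sigma,\nabla\varphi}=0$. On $\cR$ we introduce the forms
\[
\mathsf M(\zeta,\zeta'):=\int_{\Omega(t)}(\varrho-1)\,\zeta\cdot\zeta',\qquad
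\mathsf B_z(\zeta,\zeta'):=\dot{\mathsf M}(\zeta,\zeta')-\mathsf M([z,\zeta],\zeta')-\mathsf M(\zeta,[z,\zeta']).
\]
For $u,\varphi\in\sT$ we have $(\rho u,\varphi)=(u,\varphi)+\mathsf M(\hat u,\hat\varphi)$. Integrating by parts in time, we get
\begin{align}
\cA_z(u,\varphi)&=\ip{\rho D_zu,\varphi}+\nu\ip{\nabla u,\nabla\varphi}+\int_\Sp\mathsf B_z(\hat u,\hat\varphi),\label{strong}\\
\cA_z(u,u)&=\nu\|\nabla u\|_{2,2}^2+\frac12\int_\Sp\mathsf B_z(\hat u,\hat u).\label{coer}
\end{align}

Now let $v=U+u$ with $u\in\sD\cap L^\infty(L^6)$ and $z=\hat u$, and put $L_v:=D_z+v\cdot\nabla$. Conservation of mass reads $\partial_t\rho+\Div(\rho(v-z))=0$ in $\R^3\times\Sp$. Therefore
\begin{equation}\label{skew}
\ip{\rho L_vf,\varphi}=-\ip{\rho f,L_v\varphi}
\end{equation}
for $\varphi\in\sT$ and $f\in L^\infty(H^1_{\rm loc})$ with $\partial_tf\in L^2_{\rm loc}$. Since $\nabla\varphi$ is skew in $\Omega(t)$, we also have $\cN_z(v;\varphi)=\nu\ip{\nabla v,\nabla\varphi}-\ip{\rho v,L_v\varphi}$. Hence, for $u\in\sT$,
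\begin{equation}\label{J}
\cN_{\hat u}(U+u;u)=\cJ_U(u):=\nu\|\nabla u\|_{2,2}^2+\mathcal Q(u)+\mathcal L(u),
\end{equation}
where
\[
\mathcal Q(u)=\ip{\rho(u\cdot\nabla U+[\hat u,U]),u},\qquad
\mathcal L(u)=\nu\ip{\nabla U,\nabla u}+\ip{\rho\,\partial_tU-\partial_t\sigma+\rho\,U\cdot\nabla U,u}.
\]
By \eqref{sig}, the region $|y|>R\ge R_0$ contributes at most $CR^{-1/2}\|\nabla u\|^2_{2,2}$ to $\mathcal Q$. Thus $\cJ_U$ is defined and continuous on all of $\sD$.

\begin{definition}\label{def}
A \emph{weak solution} is a field $v=U+u$, $u\in\sD$, such that, with $z=\hat u$,
\begin{equation}\label{weak}
\cN_z(v;\varphi)=0\qquad\text{for all }\varphi\in\sT,
\end{equation}
and the energy inequality $\cJ_U(u)\le0$ holds.
\end{definition}

\begin{remark}
The definition does not depend on the lifting. Any other lifting is $U+\psi$ with $\psi\in\sT$ and $\hat\psi=0$. The identity $\cJ_{U+\psi}(u-\psi)=\cJ_U(u)-\cN_{\hat u}(U+u;\psi)$ holds on $\sT$ by \eqref{J}, and on $\sD$ by density.
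\end{remark}

\section{Existence of $T$-Periodic Solutions for Strokes of Any Amplitude}\label{sec:ex}
We begin with a compactness property that is uniform in time.

\begin{lemma}\label{le:fr}
For all $R,\eps>0$ there is $N$ such that, for every $t$ and $u\in\cD(t)$,
\[
\|u\|_{L^2(B_R)}\le\eps\|\nabla u\|_2+N\sum_{i\le N}|(\rho(t)u,\psi_i(t))| .
\]
\end{lemma}
\begin{proof}
Otherwise there are $t_N$ and $u_N\in\cD(t_N)$ violating the inequality, with $\|u_N\|_{L^2(B_R)}=1$. Along a subsequence, $t_N\to t$, and $u_N$ converges in $L^2_{\rm loc}$ to a nonzero $u\in\cD(t)$ with $(\rho(t)u,\psi)=0$ for all $\psi\in\cC(t)$. Outside $B$ the field $u$ is then irrotational and solenoidal, has zero flux and lies in $L^6$. Hence $u=O(|y|^{-3})$ and $u\in L^2$. By density $(\rho u,u)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{th:ex}
There is $c_0=c_0(r_0,R_0)>0$ such that a weak solution exists whenever
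\begin{equation}\label{H}
\max_t\Big|\frac d{dt}\int_{\Omega(t)}(\varrho-1)\,y^\alpha\,dy\Big|\le c_0\nu
\end{equation}
for all $|\alpha|\le2$ in the free problem, or for $\alpha=0$ in the translatory problem. In particular, for all $\nu,T>0$, a weak solution exists
\begin{itemize}
\item[\rm(a)] in the free problem, for every stroke with $\varrho\equiv1$;
\item[\rm(b)] in the translatory problem, for every stroke with $|\Omega(t)|$ constant.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: the lifting.} Write $\mathsf Ew=\sigma+\curl A$ and $\mathsf d=\operatorname{dist}(y,S(t))$. Let $\theta_\lambda$ be Hopf's function: it takes values in $[0,1]$, equals $1$ near $0$, vanishes on $[\lambda,\infty)$ and satisfies $|\theta_\lambda'(\mathsf d)|\le\lambda/\mathsf d$. For small $\lambda$ we take $U=\sigma+H$ in $\cE(t)$, with $H=\curl(\theta_\lambda(\mathsf d)A)$. Then $|H|\le C_\chi\lambda/\mathsf d$, where $C_\chi$ denotes constants that depend on the stroke but not on $\lambda$.

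Fix $t$ and $u\in\cD(t)$. Let $z=\hat u$ and $e(y)=\frac12z(y)\cdot z(y)$, so that $(\omega\times f)\cdot z=f\cdot\nabla e$ for every vector $f$. The integrand of $\mathcal Q$ is $\rho((u-z)\cdot\nabla U+\omega\times U)\cdot u$. The body contributes $\int_\Omega\varrho\,w\cdot\nabla e$, and $\sigma$ contributes $\int_\cE((u-\xi)\cdot\nabla\sigma)\cdot u$. Since $u=z$ and $H=w-\sigma$ on $S$, the contribution of $H$ is
\[
\int_\cE\big[(\omega\times H)\cdot(u-z)-((u-z)\cdot\nabla u)\cdot H\big]+\int_Se\,(w-\sigma)\cdot n .
\]
By Hardy's inequality for $(u-z)/\mathsf d$, the volume integral is at most $C_\chi\lambda\|\nabla u\|_2^2$ in modulus. By the transport theorem,
\[
\int_\Omega\varrho\,w\cdot\nabla e+\int_Se\,w\cdot n=\tfrac12\dot{\mathsf M}(z,z).
\]
The mass of $\mathscr B$ is constant, so \eqref{H} with $\alpha=0$ bounds $\frac d{dt}|\Omega|$. Thus $\dot{\mathsf M}(z,z)$ and the two terms containing $\sigma$ are bounded by $C(r_0,R_0)c_0\nu\|\nabla u\|_2^2$. Choosing $c_0$ and then $\lambda$, we obtain
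\begin{equation}\label{apriori}
\cJ_U(u)\ge\tfrac\nu2\|\nabla u\|_{2,2}^2-C\|\nabla u\|_{2,2},\qquad u\in\sD .
\end{equation}

\emph{Step 2: a regularized problem.} We use elliptic regularization in time, as in \cite{Li}. For $\eps>0$ consider
\begin{equation}\label{reg}
\eps\ip{\partial_tu,\partial_t\varphi}+\cN_{\hat u}(U+u;\varphi)=0 .
\end{equation}
Choose a sequence in $\sT$ that contains, for each integer $k$, an $H^1(\R^3\times\Sp)$-dense subset of $\{\varphi\in\sT:\operatorname{supp}\varphi\subset \overline{B_k}\times\Sp,\ \|\nabla\varphi\|_{\infty,2}\le k\}$. By \eqref{J}, \eqref{apriori} and Brouwer's theorem, \eqref{reg} has a Galerkin solution in the span of the first $N$ elements, and
\begin{equation}\label{bound}
\cJ_U(u)\le0,\qquad \eps\|\partial_tu\|_{2,2}^2+\|\nabla u\|_{2,2}^2\le C .
\end{equation}
As $N\to\infty$, a subsequence converges weakly in $\sD$ and strongly in $L^2(L^2_{\rm loc})$. It then converges strongly in $L^2(L^4_{\rm loc})$, and the rigid parts converge in $L^2(\Sp)$. Under this convergence $\cN_{\hat u}(U+u;\varphi)$ is continuous, and $\cJ_U$ is lower semicontinuous by the tail estimate for $\mathcal Q$. The limit $u_\eps$ therefore satisfies \eqref{bound}, and \eqref{reg} for the chosen test functions. Dominated convergence in $t$ extends \eqref{reg} to all of $\sT$.

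\emph{Step 3: the limit $\eps\to0$.} Taking $\varphi=\tau(t)\psi_i$ in \eqref{reg}, we see that $(\rho u_\eps,\psi_i)-\eps(\partial_tu_\eps,\psi_i)$ is bounded in $W^{1,1}(\Sp)$. Its second term tends to $0$ in $L^2(\Sp)$ by \eqref{bound}. So, along a subsequence, $(\rho u_\eps,\psi_i)$ converges in $L^2(\Sp)$ for each $i$. By Lemma \ref{le:fr}, $u_\eps$ is a Cauchy sequence in $L^2(L^2_{\rm loc})$. We pass to the limit as in Step 2.
\end{proof}

\section{$T$-Periodic Solutions to a Linear Problem}\label{sec:lin}
From now on the stroke has small amplitude, $U$ is the standard lifting, and constants are independent of $\delta$ and $z$. In this section $z\in L^2(\Sp;\cR)$ is \emph{given}. We set $\kappa(t)=\delta+|z(t)|$, so that $|\mathsf B_z|\le C\kappa$. Let
\begin{gather*}
\sY_z:=\{u\in\sD\cap L^\infty(H^1):\ D_zu\in L^2(L^2)\},\\
|u|_z:=\|\nabla u\|_{\infty,2}+\|D_zu\|_{2,2}+\|\nabla^2u\|_{L^2(\Sp;L^2(\cE(t)))}+\|u\|_{2,\infty}.
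\end{gather*}
If $u\in\sY_z$, then $\mathsf T_Ru\in\sT$, $\mathsf T_Ru\to u$ in $L^2(H^1)$, and $D_z\mathsf T_Ru\to D_zu$ in $L^2(L^2)$. In particular, \eqref{strong} and \eqref{coer} hold on $\sY_z$.

\begin{lemma}\label{le:lin}
There is $\eps_0>0$ with the following property. Let $\|\kappa\|_{L^2}\le\eps_0$, $f\in L^2(L^2)$ and $\|f\|_*<\infty$. Then the problem $\cA_z(u,\varphi)=\ip{f,\varphi}$, $\varphi\in\sT$, has a solution $u\in\sD$ with
\[
|u|_z\le C(\|f\|_{2,2}+\|f\|_*).
\]
It has at most one solution in $\sY_z$.
\end{lemma}
\begin{proof}
\emph{Step 1: the initial-value problem.} Assume $\|\kappa\|_{L^2}\le1$. On $[t_0,t_0+T]$ consider
\begin{equation}\label{ivp}
(\rho D_zu,\psi)+\nu(\nabla u,\nabla\psi)+\mathsf B_z(\hat u,\hat\psi)=(f,\psi),\qquad\psi\in\cD(t)\cap L^2,
\end{equation}
with $u(t_0)\in\cD(t_0)\cap L^2$. Extend $w$ to a smooth field of size $O(\delta)$ supported in $B$, and put $b=w+\theta z$. The flow of $b-z$ carries $\Omega(t_0)$ to $\Omega(t)$ and is rigid at large distances. For $\psi_0\in\cD(t_0)\cap L^2$, let $\psi^\circ(t)$ be the Piola transform of $\psi_0-\mathsf C\hat\psi_0$ under this flow, so that $\partial_t\psi^\circ=\curl((b-z)\times\psi^\circ)$. The map $\psi_0\mapsto\psi(t)=\psi^\circ(t)+\mathsf C\hat\psi_0$ is an isomorphism onto $\cD(t)\cap L^2$. Since $[z,\psi^\circ]=\curl(z\times\psi^\circ)$, we have
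\[
D_z\psi=\mathsf K\psi:=\curl\big(b\times(\psi-\mathsf C\hat\psi)\big)+[z,\mathsf C\hat\psi].
\]
The coefficients of $\mathsf K$ are supported in $2B$, and its principal part is $-b\cdot\nabla$. Hence, for smooth $\psi$, after one integration by parts,
\[
\|\mathsf K\psi\|_2\le C\kappa\|\nabla\psi\|_2,\qquad|(\nabla\mathsf K\psi,\nabla\psi)|\le C\kappa\|\nabla\psi\|_2^2 .
\]
We apply Galerkin's method with the images $\psi^k(t)$ of a total independent sequence in $\cC(t_0)$. If $u=\sum c_k\psi^k$, then $D_zu-\mathsf Ku=\sum\dot c_k\psi^k$ is an admissible test function. Its rigid part is bounded by a multiple of its $L^2$ norm. Using $2(\nabla u,\nabla D_zu)=\frac d{dt}\|\nabla u\|_2^2$, we find
\[
\nu\frac d{dt}\|\nabla u\|_2^2+c\|D_zu\|_2^2\le C(\kappa+\kappa^2)\|\nabla u\|_2^2+C\|f\|_2^2 .
\]
Also $\frac d{dt}\|u\|_2\le\|D_zu\|_2$. In the limit we get a solution of \eqref{ivp}, bounded in $H^1$, with
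\begin{equation}\label{ivpest}
\sup_t\|\nabla u\|_2^2+\int\|D_zu\|_2^2\le C\|\nabla u(t_0)\|_2^2+C\int\|f\|_2^2 .
\end{equation}
It is unique, as one sees by taking $\psi=u$ and using Gronwall's lemma.

\emph{Step 2: the damped periodic problem.} Add $\mu(\rho u,\psi)$ to the left-hand side of \eqref{ivp}. This multiplies the linear part of the period map by $e^{-\mu T}$. For a fixed large $\mu=\mu_0$ that map is a contraction in $H^1$, so there is a periodic solution in $\sY_z$.

Let now $u\in\sY_z$ be any periodic solution with $0\le\mu\le\mu_0$. Apply \eqref{ivpest} with source $f-\mu\rho u$, starting from a time at which $\|\nabla u\|_2^2$ does not exceed its average. This gives
\begin{equation}\label{e1}
\|\nabla u\|_{\infty,2}+\|D_zu\|_{2,2}\le C\big(\|\nabla u\|_{2,2}+\mu\|u\|_{2,2}+\|f\|_{2,2}\big).
\end{equation}
By \eqref{coer}, $\nu\|\nabla u\|_{2,2}^2+\mu\ip{\rho u,u}\le\ip{f,u}+C\eps_0\|\nabla u\|_{\infty,2}^2$. For small $\eps_0$, it follows from \eqref{e1} that
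\begin{equation}\label{e2}
\|\nabla u\|_{2,2}^2+\mu\|u\|_{2,2}^2\le C|\ip{f,u}|+C\|f\|_{2,2}^2 .
\end{equation}
This proves uniqueness, also for $\mu=0$. For $\mu>0$ it gives $\|u\|_{2,2}\le C\mu^{-1}\|f\|_{2,2}$. Successive Neumann series then extend solvability, for all $f\in L^2(L^2)$, from $\mu_0$ to every $\mu\in(0,\mu_0]$.

\emph{Step 3: removal of the damping.} If $\|f\|_*<\infty$, the bounds \eqref{e1} and \eqref{e2} are uniform in $\mu$, and $\mu u\to0$ in $L^2(L^2)$. A weak limit solves the problem and obeys the estimate for the first two terms of $|u|_z$. For a.a.\ $t$ it solves the steady Stokes system in $\cE(t)$, with force $f-D_zu$ and boundary value $\hat u$. The classical estimate
\[
\|\nabla^2u\|_{L^2(\cE(t))}\le C(\|f-D_zu\|_2+\|\nabla u\|_2)
\]
\cite[Section V.4]{Gb} holds uniformly, because $\cE(t)$ is a small smooth perturbation of $\cE_0$. Finally, $\|u\|_\infty\le C(\|\nabla u\|_2+\|\nabla^2u\|_{L^2(\cE(t))})$.
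\end{proof}

We decrease $\eps_0$ so that $\int_\Sp\kappa\le1$. The field $U-\sigma$ is supported in $B$ and is $O(\delta)$ with all its derivatives on either side of $S(t)$. Integrating by parts, we can therefore write, for every $z\in L^2(\Sp;\cR)$,
\begin{equation}\label{fU}
\cA_z(U,\varphi)=\ip{f_U,\varphi},\qquad\operatorname{supp}f_U\subset\overline B\times\Sp,\qquad|f_U|\le C\delta(1+|z(t)|).
\end{equation}
Indeed, the integrals over $S(t)$ and $\Omega(t)$ are linear functions of $\hat\varphi$, and so can be represented as integrals of $\varphi$ over $B_{r_0}$. We now study, for $\iota\in\{0,1\}$, the problem
\begin{equation}\label{lin}
\cA_z(u+\iota U,\varphi)=\ip{F,\nabla\varphi},\qquad\varphi\in\sT .
\end{equation}
The next lemma expresses the conservation of momentum.

\begin{lemma}\label{le:rep}
Let $\|\kappa\|_{L^2}\le\eps_0$ and $F\in L^2(L^2)$, and let $u\in\sD$ solve \eqref{lin} with $|u|_z<\infty$. Set
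\[
P(t)=\int_{\R^3}\big[(\rho-1)u+\iota(\rho U-\sigma)\big],\qquad m=u+\PP(\beta P).
\]
There is a tensor $\Sigma$, vanishing outside $2B$, with $\|\Sigma\|_{2,2}\le C(\iota\delta+|u|_z+\|F\|_{2,2})$ and
\begin{equation}\label{meq}
D_zm-\nu\Delta m=-\PP\Div(F+\Sigma)\quad\text{in }\R^3\times\Sp .
\end{equation}
Moreover, with $g$ defined by \eqref{g},
\begin{equation}\label{duh}
m(t)=-\int_0^\infty e^{\nu\tau\Delta}\,\PP\Div\Big[\big(g(t)^{-1}g(t-\tau)\big)_*(F+\Sigma)(t-\tau)\Big]\,d\tau .
\end{equation}
\end{lemma}
\begin{proof}
We have $\|P\|_{H^1(\Sp)}\le C(\iota\delta+|u|_z)$. If $\varphi\in\sT$ is constant in space on $B$, so is $D_z\varphi$, and
\[
\cA_z(u+\iota U,\varphi)=\nu\ip{\nabla m,\nabla\varphi}-\ip{m,D_z\varphi}.
\]
On solenoidal $\psi\in H^1$ of bounded support define $\Lambda_t(\psi)=(D_zm,\psi)+(\nu\nabla m-F,\nabla\psi)$. For a.a.\ $t$, this functional vanishes whenever $\psi$ is constant on $B$. If $c$ is the mean of $\psi$ on $2B$, we thus have $\Lambda_t(\psi)=\Lambda_t(\mathsf C(\psi-c))$. Poincar\'e's inequality gives
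\[
|\Lambda_t(\psi)|\le C\big(\|D_zm\|_2+\|\nabla m\|_2+\|F\|_2\big)\|\nabla\psi\|_{L^2(2B)} .
\]
By the Riesz theorem $\Lambda_t(\psi)=(\Sigma,\nabla\psi)$, which is \eqref{meq}. The field $g_*m$ solves a heat equation and is bounded in $L^6$ for $t\in\R$. Write Duhamel's formula from time $t_0$ and let $t_0\to-\infty$. The initial term tends to $0$ in $L^\infty$, and \eqref{duh} follows.
\end{proof}

Let $\sX_z\subset\sY_z$ be the Banach space with norm
\[
\|u\|_{\sX_z}:=|u|_z+\|D_zu\|_{L^2(\dot H^{-1})}+\|\ip y^{2/5}u\|_{\infty,2}+\|\ip yu\|_{\infty,5},
\]
and put
\[
\|F\|_{\mathscr F}:=\|\Div F\|_{2,2}+\|\ip y^{2/5}F\|_{\infty,1}+\|\ip yF\|_{\infty,10/7}+\|\ip yF\|_{\infty,5/2}.
\]

\begin{proposition}\label{pr:lin}
If $\|\kappa\|_{L^2}\le\eps_0$ and $\|F\|_{\mathscr F}<\infty$, then \eqref{lin} has exactly one solution in $\sX_z$, and
$\|u\|_{\sX_z}\le C(\iota\delta+\|F\|_{\mathscr F})$.
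\end{proposition}
\begin{proof}
Apply Lemma \ref{le:lin} with $f=-\iota f_U-\Div F$. The bound for $D_zu$ in $L^2(\dot H^{-1})$ follows from \eqref{meq}. Since $|\PP(\beta P)|\le C|P|\ip y^{-3}$ and $u\in L^\infty(L^6)$, it remains to prove the weighted bounds for $m$ outside a fixed large ball. The kernel of $e^{\nu\tau\Delta}\PP\Div$ is bounded by $Ck_\tau$, with $k_\tau(y)=(\sqrt\tau+|y|)^{-4}$; see \cite[Chapter 5]{Ts}.

For $\tau\le T$, the rigid motion in \eqref{duh} displaces the origin by at most $1$. On this range $\Sigma$ contributes at most $C|y|^{-4}\|\Sigma\|_{2,2}$ for large $|y|$. Moreover, $\|\ip yk_\tau\|_{5/4}\le C\tau^{-4/5}$. By Young's inequality, the contribution of $F$, multiplied by $\ip y$, is bounded in $L^2\cap L^5$ by $C\|F\|_{\mathscr F}$.

For $\tau=\tau_0+jT$, with $0<\tau_0\le T$ and $j\ge1$, periodicity of $z$ gives $g(t)^{-1}g(t-\tau)=G_0G^j$, where
\[
G_0=g(t)^{-1}g(t-\tau_0),\qquad G=g(t-\tau_0)^{-1}g(t-\tau_0-T).
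\]
Both motions displace the origin by at most $1$. We apply Lemma \ref{le:screw} to $f=(F+\Sigma)(t-\tau_0)$ and integrate in $\tau_0$.
\end{proof}

\section{Regularity of Weak Solutions}\label{sec:reg}
We compare a weak solution with approximate solutions written in the \emph{same} moving frame.

\begin{lemma}\label{le:stab}
There is $c_1>0$ such that, if $v=U+u$ is a weak solution, $z=\hat u$, $\psi\in\sT$ and $\delta+\|\psi\|_{\infty,3}\le c_1$, then
\[
\nu\|\nabla(u-\psi)\|_{2,2}\le2\,\|\cN_z(U+\psi;\cdot)\|_* .
\]
\end{lemma}
\begin{proof}
First let $u\in\sT$ be arbitrary, and put $z=\hat u$, $r=u-\psi$ and $\tilde v=U+\psi$. Since $\ip{r\otimes r,\nabla r}=0$,
\[
\cN_z(U+u;r)-\cN_z(\tilde v;r)=\cA_z(r,r)-\ip{r\otimes\tilde v+\tilde v\otimes r,\nabla r}.
\]
We have $[z,\hat r]=[\hat\psi,\hat r]$. By \eqref{coer}, the right-hand side is therefore at least $(\nu-Cc_1)\|\nabla r\|_{2,2}^2$. For small $c_1$, \eqref{J} gives
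\[
\tfrac\nu2\|\nabla r\|_{2,2}^2\le\cJ_U(u)-\cN_{\hat u}(U+u;\psi)+\|\cN_{\hat u}(\tilde v;\cdot)\|_*\|\nabla r\|_{2,2}.
\]
Every term here is continuous in $u\in\sD$. For the last one, note that $z$ enters only through $\ip{\rho\tilde v-\sigma,[z,\varphi]}$, and that $\rho\tilde v-\sigma\in L^\infty(L^2)$ has bounded support. The inequality thus holds on $\sD$. For a weak solution, the first term on the right is nonpositive and the second vanishes.
\end{proof}

\begin{proposition}\label{pr:reg}
For small $\delta$, every weak solution satisfies $u\in\sX_z$ and $\|u\|_{\sX_z}\le C\delta$, where $z=\hat u$.
\end{proposition}
\begin{proof}
Lemma \ref{le:stab} with $\psi=0$ and \eqref{fU} give $\|\nabla u\|_{2,2}\le C\delta(1+\|z\|_{L^2})$. Hence $\|z\|_{L^2}\le C\delta$. We keep this $z$ fixed. For $u_1,u_2\in\sX_z$, H\"older's inequality gives $\|u_1\otimes u_2\|_{\mathscr F}\le C\|u_1\|_{\sX_z}\|u_2\|_{\sX_z}$. The same bound holds if a factor is replaced by $U$ and its norm by $\delta$. By Proposition \ref{pr:lin} and the contraction principle, there is $\tilde u$ with
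\[
\|\tilde u\|_{\sX_z}\le C\delta,\qquad\cN_z(U+\tilde u;\cdot)=0 .
\]
The field $e_R=\mathsf T_R\tilde u-\tilde u$ vanishes in $B$, is $O(\delta)$ in $L^\infty(H^1)$, and tends to $0$ in $H^1$ for a.a.\ $t$. Moreover,
\[
D_ze_R=(\mathsf T_R-1)(D_z\tilde u+\xi\cdot\nabla\tilde u)-\xi\cdot\nabla e_R\to0\quad\text{in }L^2(\dot H^{-1}).
\]
Consequently $\|\cN_z(U+\mathsf T_R\tilde u;\cdot)\|_*\to0$. Lemma \ref{le:stab} with $\psi=\mathsf T_R\tilde u$ yields $u=\tilde u$.
\end{proof}

\section{Uniqueness}\label{sec:un}
We now compare solutions whose frames are different.

\begin{proposition}\label{pr:un}
There is $\eps_1>0$ with the following property. If $v=U+u$ and $v'=U+u'$ satisfy \eqref{weak}, with $z=\hat u$ and $z'=\hat u'$, and if $\delta+\|u\|_{\sX_z}+\|u'\|_{\sX_{z'}}\le\eps_1$, then $v=v'$.
\end{proposition}
\begin{proof}
Both $z$ and $z'$ are bounded by $C\eps_1$. Put $e=u'-u$ and $z'-z=\ell+\vartheta\times y$. By \eqref{skew}, $\ip{\rho L_vv,\varphi}+\nu\ip{\nabla v,\nabla\varphi}=0$, and likewise for $v'$. Subtracting, we get
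\begin{equation}\label{diff}
\ip{\rho L_{v'}e,\varphi}+\nu\ip{\nabla e,\nabla\varphi}=-\ip{\rho\,(e-\ell)\cdot\nabla v+\rho\,[\vartheta\times y,v],\varphi},\qquad\varphi\in\sT .
\end{equation}
Observe that $\ell$ appears only in the combination $e-\ell$. Below, $\mu\in(0,1]$ and constants do not depend on $\mu$.

\emph{Step 1: the corrector.} Let $u_\infty=u-\mathsf T_3u$. This solenoidal field vanishes in $3B$, lies in $\sY_z\cap L^2(H^2)$, and satisfies $\|\ip yu_\infty\|_{\infty,5}\le C\eps_1$. Let $Y$ be the periodic solution in $\R^3$ of
\[
(D_{z'}-\nu\Delta+\mu)Y=(D_z-\nu\Delta+\mu)u_\infty-\ell\cdot\nabla u_\infty .
\]
The right-hand side is solenoidal and lies in $L^2(L^2)$, and in the inertial frame this is a damped heat equation. So $Y$ is solenoidal, $Y\in L^\infty(H^1)\cap L^2(H^2)$ and $D_{z'}Y\in L^2(L^2)$. The field $W=Y-u_\infty$ solves
\begin{equation}\label{W}
(D_{z'}-\nu\Delta+\mu)W=-[\vartheta\times y,u_\infty]=-\curl\big((\vartheta\times y)\times u_\infty\big).
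\end{equation}
We use maximal regularity \cite{HP} in the following form: the solution of $(\partial_t-\nu\Delta+\mu)f=\Div F$, $f(0)=0$, obeys $\|\nabla f\|_{L^2(0,\infty;L^5)}\le C\|F\|_{L^2(0,\infty;L^5)}$. The constant for $\mu=0$ serves for all $\mu$, because $e^{-\mu|t|}$ is an average of characters $e^{i\lambda t}$. Apply this to \eqref{W}, in the inertial frame, on $(0,jT)$. The initial value $W(0)\in H^1$ adds a term that is bounded independently of $j$. Dividing by $\sqrt j$ and letting $j\to\infty$, we obtain
\begin{equation}\label{W5}
\|\nabla W\|_{2,5}\le C\eps_1\|\vartheta\|_{L^2}.
\end{equation}

\emph{Step 2: adaptation to the body.} In $3B$, equation \eqref{W} is homogeneous. There $\nabla W$ solves a parabolic system with bounded coefficients, and Caccioppoli's inequality gives $\|\nabla^2W\|_{L^2(2B\times\Sp)}\le C\|\nabla W\|_{2,5}$. Let $c(t)$ be the mean of $W$ on $2B$, and let $W^\circ=W-c$. In $2B$,
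\[
\partial_tW^\circ+(D_{z'}+\mu)c=\nu\Delta W-[z',W^\circ]-\mu W^\circ .
\]
The two terms on the left are orthogonal in $L^2(2B)$. Hence
\begin{equation}\label{Wloc}
\|(D_{z'}+\mu)c\|_{L^2(\Sp)}+\|W^\circ\|_{H^1(2B\times\Sp)}\le C\|\nabla W\|_{2,5}.
\end{equation}
No bound on $c$ itself will be needed. The field $\widetilde W=W-\mathsf CW^\circ$ equals $c$ in $B$. By Morrey's inequality,
\begin{equation}\label{morrey}
|\widetilde W(y,t)-c(t)|\le C|y|^{2/5}\|\nabla W(t)\|_5 .
\end{equation}
Set $r=e-\widetilde W=u'-\mathsf T_3u-Y+\mathsf CW^\circ$. Then $r\in\sY_{z'}$ and $\hat r=\ell-c+\vartheta\times y$. Together with \eqref{W5}, this gives
\begin{equation}\label{rr}
\|\ell-c\|_{L^2}+\|\vartheta\|_{L^2}\le C\|\nabla r\|_{2,2},\qquad\|\nabla W\|_{2,5}\le C\eps_1\|\nabla r\|_{2,2}.
\end{equation}

\emph{Step 3: the energy estimate.} From \eqref{diff} and \eqref{W},
\[
\ip{\rho(L_{v'}+\mu)r,\varphi}+\nu\ip{\nabla r,\nabla\varphi}=\mu\ip{\rho e,\varphi}-I_1-I_2-I_3-I_4,
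\]
where
\begin{gather*}
I_1=\ip{\rho(e-\ell)\cdot\nabla v,\varphi},\qquad I_2=\ip{\rho[\vartheta\times y,v-u_\infty],\varphi},\qquad I_3=\ip{\rho\,v'\cdot\nabla\widetilde W,\varphi},\\
I_4=\ip{(\rho-1)(D_{z'}+\mu)c-(D_{z'}+\mu)\mathsf CW^\circ,\varphi}-\nu\ip{\nabla\mathsf CW^\circ,\nabla\varphi}.
\end{gather*}
We claim that $|I_k|\le C\eps_1\|\nabla r\|_{2,2}\|\nabla\varphi\|_{2,2}$ for each $k$. For $I_4$ this follows from \eqref{Wloc} and \eqref{rr}. In $I_2$, by \eqref{sig}, we may replace $v-u_\infty$ by $U-\sigma+\mathsf T_3u$, which is supported in $6B$ and is $O(\eps_1)$ in $L^\infty(H^1)$. Next, $I_3=-\ip{v'\cdot\nabla\varphi,\widetilde W-c}$ is estimated by \eqref{morrey} and $\|\ip y^{2/5}v'\|_{\infty,2}\le C\eps_1$. Finally,
\[
I_1=\ip{(\rho-1)(\vartheta\times y)\cdot\nabla v,\varphi}-\ip{(e-\ell)\cdot\nabla\varphi,v}.
\]
The first term is an integral over the body and is bounded by means of \eqref{rr}. In the second we write $e-\ell=r-(\ell-c)+(\widetilde W-c)$ and obtain
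\[
\big\||v|\,|e-\ell|\big\|_{2,2}\le\|v\|_{\infty,3}\|r\|_{2,6}+\|v\|_{\infty,2}\|\ell-c\|_{L^2}+C\|\ip y^{2/5}v\|_{\infty,2}\|\nabla W\|_{2,5}.
\]
This proves the claim.

Take $\varphi=\mathsf T_Rr$ and let $R\to\infty$. We have $L_{v'}r\in L^2(L^2)$, and $\ip{\rho L_{v'}r,r}=0$ by \eqref{skew} and the same approximation. For small $\eps_1$ we conclude that
\[
\tfrac\nu2\|\nabla r\|_{2,2}^2\le\mu\ip{\rho(e-r),r}\le\tfrac\mu4\ip{\rho e,e}.
\]
The last product is finite, and $\vartheta$ does not depend on $\mu$. Letting $\mu\to0$ in \eqref{rr} gives $\vartheta=0$. Then $W=0$ and $r=e$ for every $\mu$, and the same inequality gives $e=0$.
\end{proof}

Condition \eqref{H} holds for small $\delta$. Theorem \ref{th:ex} and Propositions \ref{pr:reg} and \ref{pr:un} thus give the following result.

\begin{theorem}\label{th:un}
Consider a stroke of small amplitude, in the free or in the translatory problem. There is $\delta_0>0$ such that, for $\delta\in(0,\delta_0)$, there is exactly one weak solution $v=U+u$. It satisfies $\|u\|_{\sX_z}\le C\delta$, with $z=\hat u$. In particular, its kinetic energy is at most $C\delta^2$ at all times.
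\end{theorem}

\begin{remark}\label{re:sym}
Suppose that an orthogonal matrix $O$ preserves $\Omega_0$ and $\varrho_0$ and commutes with $\chi$. Then $O_*v$ is also a weak solution, so $O_*v=v$. If $O$ is the reflection in the plane $y_3=0$, it follows that $\xi_3\equiv0$ and that $\omega$ is parallel to $e_3$. With two distinct planes of symmetry through the origin, $\omega\equiv0$.
\end{remark}

\section{Conditions for Self-Propulsion}\label{sec:prop}
The motion of $\mathscr B$ will be expressed through two linear problems in the fixed domain $\cE_0$. The first, for $T$-periodic $(V,p_1,z_1)$ with $z_1(t)\in\cR$, is
\begin{equation}\label{V}
\begin{gathered}
\partial_tV=\Div\T(V,p_1),\quad\Div V=0\ \text{ in }\cE_0,\qquad V=z_1+\partial_ts\ \text{ on }S_0,\\
\frac d{dt}\int_{\Omega_0}\varrho_0(z_1+\partial_ts)\cdot\zeta=-\int_{S_0}\zeta\cdot\T(V,p_1)n\qquad\text{for all }\zeta\in\cR .
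\end{gathered}
\end{equation}

\begin{lemma}\label{le:V}
Problem \eqref{V} has exactly one solution with $V\in C^\infty(\Sp;H^1(\cE_0))$, $\overline V=0$ and $\overline{z_1}=0$, up to a function of time in $p_1$. It is smooth up to $S_0$. With $\sigma_1=-\big(\int_{S_0}V\cdot n\big)\nabla\phi$, we have $\ip y(V-\sigma_1)\in L^2(\Sp;H^1(\cE_0))$.
\end{lemma}
\begin{proof}
Write $V=U_1+u_1$, where $U_1$ equals $\partial_ts$ in $\Omega_0$ and $\mathsf E\,\partial_ts$ in $\cE_0$. The data have zero average. For each frequency $\lambda\in\frac{2\pi}T\mathbb Z\setminus\{0\}$, the Fourier coefficient of $u_1$ is determined by the Lax--Milgram theorem, applied to $i\lambda(\rho u,\psi)+\nu(\nabla u,\nabla\psi)$ on the complexification of $\cD\cap L^2$ for the undeformed body. The coefficients decay faster than any power of $\lambda$, and elliptic regularity gives smoothness.

The proof of Lemma \ref{le:rep} shows that $m_1=u_1+\PP(\beta P_1)$ solves $(\partial_t-\nu\Delta)m_1=-\PP\Div\Sigma_1$. Here $P_1$ is smooth with zero average, and $\Sigma_1\in L^2(L^2)$ vanishes outside $2B$. The symbols of $(i\lambda-\nu\Delta)^{-1}\PP\Div$ and of its gradient are bounded and Lipschitz, uniformly in the above $\lambda$. By Plancherel's theorem, $\ip ym_1\in L^2(H^1)$. The last assertion follows.
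\end{proof}

The second problem is, for $\zeta\in\cR$,
\[
\Div\T(h_\zeta,q_\zeta)=0,\quad\Div h_\zeta=0\ \text{ in }\cE_0,\qquad h_\zeta=\zeta\ \text{ on }S_0 .
\]
It has a unique smooth solution with $h_\zeta=O(|y|^{-1})$ and $|\nabla h_\zeta|+|q_\zeta|=O(|y|^{-2})$; see \cite[Chapter V]{Gb}. Let
\[
Z(t):=\int_0^tz_1,\qquad d:=s+Z,
\]
so that $d$ is the first-order displacement including the recoil of $\mathscr B$. We define $z_2=\xi_2+\omega_2\times y\in\cR$ by
\begin{equation}\label{z2}
\int_{S_0}z_2\cdot\T(h_\zeta,q_\zeta)n=\int_{S_0}\overline{(d\cdot\nabla)V}\cdot\T(h_\zeta,q_\zeta)n+\int_{\cE_0}\overline{V\otimes V}:\nabla h_\zeta\qquad\text{for all }\zeta\in\cR .
\end{equation}
The left-hand side equals $2\nu\int_{\cE_0}\D(h_{z_2}):\D(h_\zeta)$, a scalar product on $\cR$, so $z_2$ is well defined. The splitting into a surface term and a Reynolds-stress term is the one suggested by the formal theory of \cite{FJ}. As in \cite{G99,GMR}, we shall obtain it from the reciprocal theorem.

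\begin{theorem}\label{th:main}
For the weak solution of Theorem \ref{th:un},
\begin{equation}\label{mono}
\eta(T)=T\delta^2\xi_2+O(\delta^3),\qquad Q(T)y=y+T\delta^2\,\omega_2\times y+O(\delta^3|y|).
\end{equation}
Consequently:
\begin{itemize}
\item[\rm(a)] in the translatory problem, $\bar\gamma=\delta^2\xi_2+O(\delta^3)$;
\item[\rm(b)] in the free problem, if $\omega_2\ne0$, then $\bar\gamma=\delta^2|\omega_2|^{-2}(\xi_2\cdot\omega_2)\,\omega_2+O(\delta^3)$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{th:main}}
\emph{Step 1: removal of the recoil.} Let $\Gamma(t)=\exp(\delta Z(t))$ be the time-one flow of the rigid field $\delta Z(t)$. It is $T$-periodic, and $\Gamma(0)={\rm id}$. Replace $\chi,g,v$ by $\Gamma\chi$, $g\Gamma^{-1}$, $\Gamma_*v$. This preserves \eqref{weak} and $g(T)$. It also preserves the bound $\|u\|_{\sX_z}\le C\delta$. Indeed, $\Gamma_*U$ differs from the new standard lifting by a Lipschitz, piecewise smooth field of size $O(\delta)$. At large distances this field is a difference of two shifted monopoles, so that it and its time derivative decay like $|y|^{-3}$, and its gradient like $|y|^{-4}$. The new first-order displacement is $d$, and the new solution of \eqref{V} is $(V,p_1,0)$. We may therefore assume
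\[
\chi=x+\delta d+\delta^2d_2+O(\delta^3),\qquad z_1=0,\qquad V=\partial_td\ \text{ on }S_0 .
\]
Fix $\zeta\in\cR$ and write $(h,q)=(h_\zeta,q_\zeta)$. Extend $V,p_1,h,q$ smoothly to a collar inside $\Omega_0$, keeping $V$ and $h$ solenoidal. For this, extend the tangential components and integrate the divergence equation along the normals. In $\cE(t)$, the fields $\partial_tV-\Div\T(V,p_1)$ and $\Div\T(h,q)$ are then $O(\delta)$, and they vanish outside a layer of volume $O(\delta)$.

\medskip
\emph{Step 2: the first-order approximation.} By Lemma \ref{le:ext}, $k:=\mathsf E\big(\delta^{-2}(w-\delta V)\big)$ is bounded with its derivatives, uniformly in $\delta$. By Taylor's formula,
\begin{equation}\label{k}
k(\chi(x,t),t)=\partial_td_2-(d\cdot\nabla)V+O(\delta),\qquad x\in S_0 .
\end{equation}
Let $v_a=\delta V+\delta^2k$ in $\cE(t)$ and $v_a=w$ in $\Omega(t)$, and put $r=v-v_a$. Since $v_a$ and $\sigma$ have the same flux, $v_a-\sigma=\delta(V-\sigma_1)$ outside $B$. By Lemma \ref{le:V}, $r\in\sY_z$; moreover $\hat r=z$. We claim that
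\begin{equation}\label{r}
\|\nabla r\|_{2,2}+\|z\|_{L^2}\le C\delta^2 .
\end{equation}
Let $p_a=\delta p_1-\delta^2\dot\Phi\phi$, where $\Phi\nabla\phi$ is the potential part of $k$. Integration by parts shows that $\cA_0(v_a,\varphi)$ is the time integral of
\[
\int_{\cE(t)}\big(\partial_tv_a-\Div\T(v_a,p_a)\big)\cdot\varphi+\int_{S(t)}\hat\varphi\cdot\big(\T(v_a,p_a)n+(w\cdot n)w\big)+\frac d{d\tau}\Big|_{\tau=t}\int_{\Omega(\tau)}(\varrho w)(\tau)\cdot\hat\varphi(t).
\]
The factor of $\varphi$ in the first integral is $O(\delta^2)$ and vanishes outside $B$. In the other two, the terms of order $\delta$ cancel by \eqref{V}. So $\|\cA_0(v_a,\cdot)\|_*\le C\delta^2$. By Hardy's inequality,
\[
|(\cA_z-\cA_0)(v_a,\varphi)|=|\ip{\rho v_a-\sigma,[z,\varphi]}|\le C\|z\|_{L^\infty}\|\ip y(\rho v_a-\sigma)\|_{2,2}\|\nabla\varphi\|_{2,2}\le C\delta^2\|\nabla\varphi\|_{2,2}.
\]
Also $\|v\otimes v\|_{2,2}\le C\delta^2$. Hence \eqref{weak} gives $\|\cA_z(r,\cdot)\|_*\le C\delta^2$. Since $|\mathsf B_z|\le C\delta$, \eqref{r} follows from \eqref{coer}.

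\medskip
\emph{Step 3: the far field.} The field $h$ decays too slowly to be used as a test function. By a dilation of $\mathsf C$, choose a smooth solenoidal $h_\infty$ that vanishes in $2B$ and equals $h$ outside $4B$. We claim that
\begin{equation}\label{far}
\nu\ip{\nabla v,\nabla h_\infty}-\ip{v\otimes v,\nabla h_\infty}=O(\delta^3).
\end{equation}
The field $f=-\nu\Delta h_\infty+\nabla((1-\theta)q)$ belongs to $C_0^\infty(\R^3)$, and $-\nu\Delta h_\infty=\PP f$. Hence $\nabla h_\infty=\int_0^\infty K_\tau\,d\tau$, where $K_\tau=\nabla e^{\nu\tau\Delta}\PP f$. The kernel estimates of \cite[Chapter 5]{Ts} give
\[
|\nabla^jK_\tau(y)|\le C(1+\sqrt\tau+|y|)^{-4-j},\qquad j=0,1 .
\]
The kernel of $\nabla e^{\nu\tau\Delta}\PP$ is odd, so in addition $|K_\tau(0)|\le C(1+\tau)^{-5/2}$. Therefore
\[
|K_\tau|+|y||\nabla K_\tau|\le C\min\big\{(1+\tau)^{-2},\ip y(1+\tau)^{-5/2}\big\}\le C\ip y^{2/5}(1+\tau)^{-11/5}.
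\]
By \eqref{r}, the translation and the angle of the rigid motion $G=g(t-\tau)^{-1}g(t)$ are at most $C\delta^2(1+\tau)$. We use the last bound for the rotation, and $\|\nabla K_\tau\|_\infty\le C(1+\tau)^{-5/2}$ for the translation. This gives
\[
|G_*K_\tau-K_\tau|\le C\delta^2\ip y^{2/5}(1+\tau)^{-6/5}.
\]
Apply Lemma \ref{le:rep} with $\iota=1$ and $F=v\otimes v$, and note that $\|\ip y^{2/5}(F+\Sigma)\|_{1,1}\le C\delta$. By \eqref{duh},
\[
\ip{m,f}=\int_\Sp\int_0^\infty\big((F+\Sigma)(t-\tau),G_*K_\tau\big)\,d\tau\,dt=\ip{F+\Sigma,\nabla h_\infty}+O(\delta^3).
\]
Here $\ip{\Sigma,\nabla h_\infty}=0$. Since $v-m$ is the sum of a gradient and a field supported in $B$, we also have $\ip{m,f}=\nu\ip{\nabla m,\nabla h_\infty}=\nu\ip{\nabla v,\nabla h_\infty}$. This proves \eqref{far}.

\medskip
\emph{Step 4: reciprocity.} On $S(t)$ the field $\zeta-h$ has zero flux and is $O(\delta)$. Put $\varphi=h+\mathsf E(\zeta-h)$ in $\cE(t)$ and $\varphi=\zeta$ in $\Omega(t)$. In $\cE(t)$, the difference $\varphi-h$ is supported in $B$ and is $O(\delta)$ with its derivatives. Use $\varphi-h_\infty\in\sT$ in \eqref{weak}. The term containing $[z,\cdot]$ is $O(\delta^3)$ by \eqref{r}. Adding \eqref{far}, we get
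\begin{equation}\label{rec}
\mathcal I(v,\varphi):=\int_\Sp\int_{\cE(t)}\big(2\nu\D(v):\D(\varphi)-v\cdot\partial_t\varphi\big)=\int_\Sp\int_{\cE(t)}v\otimes v:\nabla\varphi+O(\delta^3).
\end{equation}
In $\cE(t)$ write $v=\delta V+v_2$, with $v_2=\delta^2k+r$. By \eqref{r} and Hardy's inequality, the right-hand side of \eqref{rec} is $T\delta^2\int_{\cE_0}\overline{V\otimes V}:\nabla h+O(\delta^3)$.

To evaluate $\mathcal I(V,\varphi)$, let $\varphi_1=h_\infty+\mathsf C\zeta$. This field is independent of time and rigid in $B$, so $\mathcal I(V,\varphi_1)=0$ because $\overline V=0$. The field $\varphi-\varphi_1$ has bounded support and vanishes on $S(t)$. By Step 1,
\[
\mathcal I(V,\varphi)=\int_\Sp\int_{\cE(t)}\big(\partial_tV-\Div\T(V,p_1)\big)\cdot(\varphi-\varphi_1)=O(\delta^2).
\]
In $\mathcal I(v_2,\varphi)$ we may replace $\varphi$ by $h$, with error $O(\delta^3)$. We then integrate by parts and use $v_2=z+\delta^2k$ on $S(t)$, together with \eqref{k} and \eqref{r}. We find
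\[
\mathcal I(v_2,\varphi)=T\int_{S_0}\big(\bar z-\delta^2\overline{(d\cdot\nabla)V}\big)\cdot\T(h,q)n+O(\delta^3).
\]
Comparing \eqref{rec} with \eqref{z2}, we conclude that $\bar z=\delta^2z_2+O(\delta^3)$.

Since $\|z\|_{L^1}\le C\delta^2$, integration of \eqref{g} gives \eqref{mono}. If $\omega_2\ne0$, then $Q(T)\ne\mathbb I$ for small $\delta$, and its axis has direction $\omega_2/|\omega_2|+O(\delta)$. Statements (a) and (b) now follow from \eqref{gamma}. \hfill$\square$

\begin{remark}
If $z_2\neq0$, replacing $\delta$ by $\delta+\delta^2$ in \eqref{small} leaves $z_2$ unchanged and alters $g(T)$ at the order of $\delta^3$. Hence the remainder in \eqref{mono} cannot be $o(\delta^3)$ for all families \eqref{small}.
\end{remark}

\begin{remark}
Theorem \ref{th:ex} also yields self-propulsion at finite amplitude. Fix an arbitrary stroke and a lifting, and let $\nu\to\infty$. Then \eqref{H} eventually holds, and $\cJ_U(u)\le0$ bounds all weak solutions in $\sD$. Dividing \eqref{weak} by $\nu$, we see that they converge weakly to the Stokes flow $v^S\in U+\sD$, defined by $\ip{\nabla v^S,\nabla\varphi}=0$ on $\sT$. By \eqref{g} and the Arzel\`a--Ascoli theorem, $g(T)\to g^S(T)$. Suppose that the Stokes swimmer has $\bar\gamma^S\ne0$ and, in the free problem, $Q^S(T)\ne\mathbb I$. Then $\bar\gamma\to\bar\gamma^S$ by \eqref{gamma}, so every weak solution self-propels for large $\nu$.
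\end{remark}

\section{An Application}\label{sec:app}
Let $\Omega_0$ be the unit ball, with constant density $\varrho_0$, and let $T=2\pi$. For $a\in\R$ and $j\in\{1,3\}$, consider the harmonic functions
\[
Y=\frac{(y_1+iy_2)^2}{|y|^5},\qquad\Psi=Y-ia\,\partial_jY .
\]
We take $\chi=x+\delta s$, where $s$ is $\operatorname{Re}(e^{-it}\nabla\Psi)$ multiplied by a radial cut-off that vanishes near $0$ and equals $1$ near $S_0$.

The fields $V=\partial_t\operatorname{Re}(e^{-it}\nabla\Psi)$ and $p_1=\operatorname{Re}(e^{-it}\Psi)$ solve the first line of \eqref{V} with $z_1=0$. The force, torque and momenta in the second line are vectors that depend linearly and rotation-equivariantly on $\Psi$. They vanish, since $\Psi$ contains only spherical harmonics of degrees $2$ and $3$. So \eqref{V} holds, and $d=s$.

Since $V$ is a harmonic gradient, the symmetric tensor $V\otimes V-\frac12|V|^2\mathbb I$ is divergence-free. The last integral in \eqref{z2} therefore equals its flux through $S_0$ against $\zeta$. This flux is the same through every larger sphere, and so is zero. For $\zeta=\xi+\omega\times y$, Stokes' formulas give $\T(h_\zeta,q_\zeta)n=\frac32\nu\xi+3\nu\,\omega\times y$ on $S_0$. Thus $z_2$ is the $L^2(S_0)$ projection onto $\cR$ of
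\[
b:=\overline{(s\cdot\nabla)V}=\tfrac12\operatorname{Im}\big[(\nabla\Psi^*\cdot\nabla)\nabla\Psi\big],
\]
where the star denotes complex conjugation. Gradients of exterior harmonics of different degrees are orthogonal on $S_0$. Hence
\begin{equation}\label{ex1}
\xi_2\cdot e_j=\frac1{8\pi}\operatorname{Im}\int_{S_0}\nabla\Psi^*\cdot\nabla\partial_j\Psi=\frac a{8\pi}\int_{S_0}|\nabla\partial_jY|^2 .
\end{equation}
Let $\zeta=e_3\times y$. If $j=3$ or $a=0$, then $\zeta\cdot\nabla\Psi=2i\Psi$, and
\begin{equation}\label{ex2}
\zeta\cdot b=\tfrac12\operatorname{Im}\big[\nabla\Psi^*\cdot\nabla(\zeta\cdot\nabla\Psi)-(e_3\times\nabla\Psi^*)\cdot\nabla\Psi\big]\ge\tfrac12|\nabla\Psi|^2 .
\end{equation}
In these cases the free body has $\omega_2\cdot e_3>0$.

\medskip\noindent
\emph{A ball that swims and spins.} Take $j=3$ and $a=1$. The field $b$ is invariant under rotations about $e_3$, so $\xi_2$ and $\omega_2$ are parallel to $e_3$. The function $\partial_3Y=-5y_3(y_1+iy_2)^2|y|^{-7}$ has degree $3$, and
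\[
\int_{S_0}|\nabla\partial_3Y|^2=28\int_{S_0}|\partial_3Y|^2=28\cdot\frac{160\pi}{21}.
\]
By \eqref{ex1} and Theorem \ref{th:main}(b), for every viscosity and density the free ball self-propels, with
\[
\bar\gamma=\tfrac{80}3\,\delta^2e_3+O(\delta^3).
\]

\medskip\noindent
\emph{A ball that swims only if it cannot turn.} Take $j=1$, and fix $a\neq0$ so small that, by \eqref{ex2} and continuity, $\omega_2\ne0$ in the free problem. By \eqref{ex1}, $\xi_2\ne0$ in both problems. If rotation is prevented, the ball self-propels by Theorem \ref{th:main}(a). Now let it be free. The stroke is symmetric with respect to the plane $y_3=0$, so by Remark \ref{re:sym} we have $\eta(T)\cdot e_3=0$, and $Q(T)$ is a rotation about $e_3$. By \eqref{mono} this rotation is nontrivial. Hence $\bar\gamma=0$ exactly, for all small $\delta>0$, and the ball remains in a bounded region for all times.

\appendix
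\section{Appendix: A Weighted Estimate for Screw Motions}
\begin{lemma}\label{le:screw}
Let $G$ be an orientation-preserving isometry of $\R^3$ with $|G0|\le1$, and let
\[
If(y)=\sum_{j\ge1}\int_{\R^3}\big(\sqrt j+|y-G^jx|\big)^{-4}|f(x)|\,dx .
\]
Then, with an absolute constant $C$,
\[
\|\ip y^{2/5}If\|_2+\|\ip yIf\|_5\le C\big(\|\ip x^{2/5}f\|_1+\|\ip xf\|_{10/7}\big).
\]
\end{lemma}
\begin{proof}
Let $(a,q)$ be $(\frac25,2)$ or $(1,5)$. It suffices to bound the block $N\le j<2N$, with $N$ a power of $2$, by $N^{-1/20}$ times the right-hand side. Put $k(y)=(\sqrt N+|y|)^{-4}$.

\emph{Step 1: counting returns.} The map $G$ is a screw motion, with some angle $\alpha$ and axial shift $l$. If $R_x$ is the distance of $x$ from its axis, then
\[
|G^jx-x|^2=j^2l^2+4R_x^2\sin^2(j\alpha/2).
\]
Fix $x$, let $x'$ be whichever of $0$ and $x$ is closer to the axis, and set $\lambda(j)=|G^jx'-x'|$. The function $\lambda$ is even and subadditive, and
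\[
\lambda(1)\le1,\qquad\lambda(i-j)\le|G^ix-G^jx|,\qquad|G^jx|\le|x|+\lambda(j).
\]
Let $L=L(x)=\max\{\sqrt N,\lambda(1),\dots,\lambda(2N)\}$, so that $\sqrt N\le L\le2N$. We claim that, for $r\ge\sqrt N$, the set $A_r=\{|j|\le N:\lambda(j)\le r\}$ has at most $20Nr/L$ elements. This is clear if $L\le r$. Otherwise, for each integer $0\le i\le L/(4r)$, let $j_i$ be the first index in $[0,2N]$ with $\lambda(j_i)\ge4ri$. Then $\lambda(j_i)<4ri+1$, so $\lambda(j_i-j_{i'})>2r$ for $i\ne i'$. The sets $j_i+A_r$ are therefore disjoint subsets of $[-N,3N]$, and the claim follows.

Consequently, a ball of radius $r\ge\sqrt N$ contains $G^jx$ for at most $CNr/L$ indices of the block. Let $H(y,x)=\sum_{N\le j<2N}k(y-G^jx)$. Summing over dyadic shells gives $\|H(\cdot,x)\|_\infty\le CN^{-1/2}L^{-1}$, and clearly $\|H(\cdot,x)\|_1\le CN^{1/2}$. By interpolation,
\begin{equation}\label{A1}
L^a\|H(\cdot,x)\|_q\le CN^{\frac1q-\frac12}L^{a-1+\frac1q}\le CN^{-1/20}.
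\end{equation}
Here we used $L\ge\sqrt N$ for $q=2$, and $L\le2N$ for $q=5$.

\emph{Step 2: splitting the weight.} In the block,
\[
\ip y^a\le C\big(L(x)^a+|y-G^jx|^a+\ip x^a\big).
\]
By Minkowski's inequality and \eqref{A1}, the first term contributes at most $CN^{-1/20}\|f\|_1$. The second contributes at most
\[
CN\,\big\||y|^ak\big\|_q\|f\|_1\le CN^{\frac a2-1+\frac3{2q}}\|f\|_1\le CN^{-1/20}\|f\|_1 .
\]
For the third we use Young's inequality and $N\|k\|_2\le CN^{-1/4}$. It contributes at most $CN^{-1/4}\|\ip x^{2/5}f\|_1$ if $q=2$, and at most $CN^{-1/4}\|\ip xf\|_{10/7}$ if $q=5$.
\end{proof}

\end{document}
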